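\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\pn}{\operatorname{pn}}
\newcommand{\calP}{\mathcal{P}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Short Proofs for Local and Union Page Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Merker and Ueckerdt proved that the local page number $\pn_\ell(G)$ and the union page number $\pn_u(G)$ are tied to each other, and that both can stay bounded while the page number $\pn(G)$ grows almost like the square root of the number of vertices.
Their proof rests on Nash-Williams' theorem and on Malitz's lower bound for regular graphs.
We give a short proof from the definitions alone, which also improves $\pn_u(G) \leq 4\pn_\ell(G)+2$ to $\pn_u(G) \leq 4\pn_\ell(G)$.

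We further derive their lower bounds for planar graphs and for graphs of tree-width $k$ from a single pigeonhole lemma.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G=(V,E)$ be a finite simple graph and let $\prec$ be a linear ordering of $V$, the \emph{spine ordering}.
Two edges \emph{cross} if they can be written as $uv$ and $xy$ with $u \prec x \prec v \prec y$.
Cyclic shifts of $\prec$ do not affect this relation.
A \emph{book embedding} $(\prec,\calP)$ consists of a spine ordering and a partition $\calP$ of $E$ into crossing-free sets, called \emph{pages}.
The \emph{page number} $\pn(G)$ is the least number of pages in a book embedding of $G$~\cite{BK-79}.
This paper concerns two relaxations due to Merker and Ueckerdt~\cite{MU-19}.

\medskip\noindent
\textbf{Local Page Numbers.}\;
Write $\calP_v$ for the set of pages containing an edge at the vertex $v$.
A book embedding is \emph{$\ell$-local} if $|\calP_v| \leq \ell$ for all $v$.
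The least $\ell$ for which $G$ has such an embedding is the \emph{local page number} $\pn_\ell(G)$.

\medskip\noindent
\textbf{Union Page Numbers.}\;
Call a set of edges a \emph{union page} if each of its connected components is crossing-free.
The \emph{union page number} $\pn_u(G)$ is the least number of union pages that partition $E$, taken over all spine orderings.
Every page is a union page, and the components of union pages may be used as separate pages.
Hence
\begin{equation}\label{eq:chain}
 \pn_\ell(G) \leq \pn_u(G) \leq \pn(G).
\end{equation}
Edges with a common endpoint never cross.
So a star forest, and in particular a matching, is a union page under every spine ordering.

\medskip\noindent
\textbf{Motivation.}\;
The main theorem of~\cite{MU-19} says that the first gap in~\eqref{eq:chain} is always small and that the second can be very large.
For the first gap, its proof passes from pages to density, from density to forests by Nash-Williams' theorem~\cite{Nas-64}, and from forests to stars.
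For the second gap it invokes Malitz's theorem~\cite{Mal-94} that some $k$-regular graphs need $\Omega(\sqrt{k}\,n^{1/2-1/k})$ pages.
We show that neither theorem is needed.
Earlier work is cited below for credit and context only.

\subsection{Our Contribution}

We prove the main theorem \cite[Theorem~1]{MU-19} in the following slightly stronger form.
The original has an unspecified constant in the lower bound, and $4\pn_\ell(G)+2$ in the last inequality.

\begin{theorem}\label{thm:separation}
 Let $k \geq 3$. For all sufficiently large even $n$, some $n$-vertex graph $G$ satisfies
 \[
  \pn_\ell(G) \leq \pn_u(G) \leq k+2 \quad\text{and}\quad \pn(G) \geq \sqrt{k}\,n^{1/2-1/k}.
 \]
 Moreover, every graph $G$ satisfies $\pn_u(G) \leq 4\pn_\ell(G)$.
\end{theorem}

Our proof of the first part is a counting argument.
This strategy goes back to Chung, Leighton, and Rosenberg~\cite{CLR-87} and Malitz~\cite{Mal-94}; see also Wood~\cite{Woo-08} for queues, and Balogh and Salazar~\cite{BS-15} for a better exponent.
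The simplification comes from counting \emph{tuples of matchings} instead of graphs, and from encoding each matching separately.
Then there is no need to enumerate regular graphs or to keep track of how many edges lie on each page, and the bound on $\pn_u(G)$ is immediate.
The encoding is the familiar description of pages by brackets, used by Jacobson~\cite{Jac-89} and Munro and Raman~\cite{MR-01} for succinct data structures.

For the second part we read the forests directly off the spine ordering.
The observation about longest edges that we use is a standard way to count the edges of a page; a version for queues appears in~\cite{FMUV-21}.
The splitting of a forest into two star forests is standard as well~\cite{AA-89}.

\medskip

The largest page number of a planar graph is $4$~\cite{Yan-89,Yan-20,BKKPRU-20}.
The lower bound for the local page number is obtained in~\cite{MU-19} by analyzing spine positions in a stacked triangulation with $3^9+2$ vertices.
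We reduce it to the classical fact that the Goldner--Harary graph needs three pages.

\begin{theorem}[{\cite[Theorem~2]{MU-19}}]\label{thm:planar}
 Some planar graph has local page number exactly $3$.
\end{theorem}

Graphs of tree-width $k$ have page number at most $k+1$~\cite{GH-01}.
In~\cite[Theorem~3]{MU-19}, a double induction on $k$-trees and an edge count give a graph of tree-width $k$ with local page number at least $k$.
The pigeonhole step inside that induction already suffices, if it is applied to a complete bipartite graph.

\begin{theorem}\label{thm:tree-width}
 For each $k \geq 1$, the graph $G = K_{k,k^3}$ has tree-width $k$ and satisfies $\pn_u(G) \geq \pn_\ell(G) \geq k$.
\end{theorem}

We do not revisit the NP-completeness result that is quoted without proof in~\cite{MU-19}.

\section{Bounds in Terms of Matchings and Stars}
\label{sec:separation}

In this section we prove Theorem~\ref{thm:separation}.
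We begin by showing that few matchings fit on few pages.

\begin{lemma}\label{lem:brackets}
 Fix a spine ordering of $n$ vertices.
 At most $(2p)^n$ perfect matchings on these vertices can be split into $p$ or fewer pages.
\end{lemma}
\begin{proof}
 Given such a matching, number its pages.
 Label each vertex with the page of its edge and with a bracket, which is opening if its partner lies to the right and closing otherwise.
 There are at most $(2p)^n$ labelings, so it suffices to recover the matching from the labels.

 Read the brackets of one page from left to right.
 A closing vertex $v$ must be matched to the most recent opening vertex $x$ that is still waiting for its partner.
 Indeed, otherwise the partner $u$ of $v$ and the partner $y$ of $x$ satisfy $u \prec x \prec v \prec y$, which is a crossing on this page.
\end{proof}

\begin{lemma}\label{lem:count}
 For every $d \geq 3$ and every even $n \geq 2$, some union $G$ of $d$ perfect matchings on $n$ vertices has $\pn(G) \geq \frac15\, n^{1/2-1/d}$.
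\end{lemma}
\begin{proof}
 Divide the vertices into two halves.
 Since $m! \geq (m/3)^m$, there are $(n/2)! \geq (n/6)^{n/2}$ perfect matchings between the halves.
 Let $p$ be the largest page number of a union of $d$ such matchings, where repeated edges are kept only once.
 Then for every $d$-tuple of these matchings, there is one of the $n! \leq n^n$ spine orderings under which each member of the tuple splits into at most $p$ pages.
 By Lemma~\ref{lem:brackets}, one ordering serves at most $(2p)^{dn}$ tuples.
 Therefore
 \[
  (n/6)^{dn/2} \leq n^n\,(2p)^{dn}.
 \]
 Taking $dn$-th roots gives $\sqrt{n/6} \leq 2p\,n^{1/d}$, and $2\sqrt6 < 5$.
\end{proof}

Let $G$ be the graph from Lemma~\ref{lem:count} for $d = k+2$.
Its edges partition into at most $k+2$ matchings, so $\pn_\ell(G) \leq \pn_u(G) \leq k+2$.
As soon as $n^{1/k-1/(k+2)} \geq 5\sqrt{k}$, we also have
\[
 \pn(G) \geq \tfrac15\, n^{1/2-1/(k+2)} \geq \sqrt{k}\,n^{1/2-1/k}.
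\]
This is the first part of Theorem~\ref{thm:separation}.
As star forests are union pages, the next lemma gives the second part.

\begin{lemma}\label{lem:stars}
 If $G$ has an $\ell$-local book embedding, then its edges partition into at most $4\ell$ star forests.
\end{lemma}
\begin{proof}
 Let $uv$ with $u \prec v$ be an edge on page $P$.
 Then $uv$ is the longest edge of $P$ going right from $u$, or the longest edge of $P$ going left from $v$.
 Otherwise $P$ would contain edges $xv$ and $uy$ with $x \prec u \prec v \prec y$, and these cross.
 Let $u$ \emph{own} the edge in the first case, and let $v$ own it otherwise.

 On each page, a vertex owns at most one edge in each direction.
 So it owns at most $\ell$ edges going right and at most $\ell$ edges going left.
 Let $R_i$ consist of the $i$-th right-going edge owned by each vertex, where it exists, and define $L_i$ likewise for left-going edges.
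 Each $R_i$ is a forest, since the leftmost vertex of a cycle would own both of its edges on the cycle.
 Symmetrically, each $L_i$ is a forest.

 Finally, root every tree in these $2\ell$ forests and classify its edges by the parity of their distance from the root.
 This splits each forest into two star forests.
\end{proof}

The proof of Theorem~\ref{thm:separation} is now complete.

\begin{remark}
 Above, the factor $\sqrt{k}$ is absorbed by a larger exponent, which requires $n$ to be large in terms of $k$.
 Theorem~\ref{thm:separation} asks for no more, but the same count also produces the factor directly.
 Regard the union of the $d$ matchings as a multigraph, and record at each vertex only the \emph{multiset} of its $d$ labels.
 There are $\binom{2p+d-1}{d} \leq (2p+d)^d/d!$ possible multisets.
 If closing brackets are read first at each vertex, the procedure in Lemma~\ref{lem:brackets} recovers the multigraph.
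 A multigraph arises from at most $(d!)^{n/2}$ tuples, because a tuple is specified by ordering the $d$ edges at each vertex of one half.
 Hence $(n/6)^{dn/2} \leq n^n (2p+d)^{dn} (d!)^{-n/2}$.
 With $d! \geq (d/3)^d$, this yields $p \geq \frac19\sqrt{d}\,n^{1/2-1/d} - \frac{d}{2}$ for all $d \geq 3$ and all even $n \geq 2$.
\end{remark}

\section{Planar Graphs}
\label{sec:planar}

In this section we prove Theorem~\ref{thm:planar}.
Our tool, here and in the next section, isolates the pigeonhole step from the tree-width argument in~\cite{MU-19}.

\begin{lemma}\label{lem:common}
 In an $\ell$-local book embedding, two distinct vertices $v,w$ have at most $2\ell$ common neighbors $x$ for which $vx$ and $wx$ lie on the same page.
\end{lemma}
\begin{proof}
 Otherwise three of these neighbors use the same page of $\calP_v$.
 The vertices $v,w$ cut the cyclic spine ordering into two arcs, and two of the three neighbors, say $x$ and $y$, lie in the same arc.
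 After a cyclic shift and renaming, we have $v \prec x \prec y \prec w$.
 Then $vy$ and $xw$ cross.
\end{proof}

Let $B$ be $K_5$ minus an edge, which is a plane triangulation with six faces.
The \emph{Goldner--Harary graph} $H$~\cite{GH-75} arises from $B$ by inserting a vertex into each face and joining it to the three corners.
It has $11$ vertices and $27$ edges, and each of its edges has an endpoint in $B$.

We recall why $\pn(H) \geq 3$~\cite{BK-79}.
In any cyclic ordering of the $11$ vertices, two of the six inserted vertices are consecutive.
They are non-adjacent, and an edge between them would cross nothing.
So a $2$-page book embedding of $H$ would extend to one with $28 > 3 \cdot 11-6$ edges.
This is impossible, since graphs with two pages are planar.

Fix an edge of $B$ whose endpoints are adjacent to all three other vertices of $B$, and call it the \emph{base} of $H$.
Let $G$ be obtained from $K_4$ by gluing five copies of $H$ onto each of the six edges, identifying that edge with the base of each copy.
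Gluing along an edge preserves planarity, so $G$ is a planar graph on $274$ vertices.
Suppose that $(\prec,\calP)$ is a $2$-local book embedding of $G$.
We start with an observation from~\cite{MU-19}.

\begin{claim}
 The initial $K_4$ has an edge $vw$ with $|\calP_v \cup \calP_w| \leq 2$.
\end{claim}
If not, then any two vertices of the $K_4$ share exactly one page, namely that of the edge between them.
Each vertex has two of its three edges on one page.
The other ends of these two edges share this page, so the vertex lies in a triangle on a single page.
Hence there are two different such triangles.
They have a common edge and cover all four vertices.
So all four vertices share a page, and all six edges lie on it.
But two of these edges cross, which proves the claim.

\medskip

Let $S = \calP_v \cup \calP_w$.
By Lemma~\ref{lem:common}, at most four common neighbors of $v$ and $w$ are joined to both on the same page.
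One of the five copies of $H$ at $vw$ contains none of them.
In this copy, every vertex $x \neq v,w$ of $B$ has the edges $vx$ and $wx$ on two different pages.
Both pages belong to $S$, and $x$ is on no third page.
Thus $\calP_x \subseteq S$ for all five vertices $x$ of $B$.
As every edge of $H$ has an endpoint in $B$, the whole copy lies on the pages in $S$.
This contradicts $\pn(H) \geq 3$, and so $\pn_\ell(G) \geq 3$.

Now insert the edges of $G$ one at a time.
Each insertion raises the local page number by at most one, since the new edge can get its own page.
Hence some subgraph of $G$ has local page number exactly $3$, and Theorem~\ref{thm:planar} follows.

\section{Graphs with Bounded Tree-Width}
\label{sec:tree-width}

In this section we prove Theorem~\ref{thm:tree-width}, a local counterpart of the result of Bernhart and Kainen~\cite{BK-79} that $\pn(K_{k,N}) = k$ for large $N$.

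Let $A$ and $X$ be the sides of $G = K_{k,k^3}$, where $|A| = k$.
The bags $A \cup \{x\}$ for $x \in X$, arranged along a path, form a tree-decomposition of width $k$.
Since $G$ has minimum degree $k$, its tree-width is exactly $k$.

The case $k=1$ is trivial, so let $k \geq 2$ and suppose that $G$ has a $(k-1)$-local book embedding.
Every $x \in X$ has $k$ edges, and so it is joined on a single page to some pair of vertices in $A$.
By Lemma~\ref{lem:common}, each pair accounts for at most $2(k-1)$ vertices of $X$.
This gives
\[
 k^3 = |X| \leq 2(k-1)\binom{k}{2} = k(k-1)^2,
\]
which is false.
Together with~\eqref{eq:chain}, this proves Theorem~\ref{thm:tree-width}.

\section{Conclusions and Open Problems}
\label{sec:conclusions}

The comparison of the three page numbers needs only two facts about a page: a matching on it is determined by its brackets, and each of its edges is longest at one of its ends.
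Our arguments leave the following questions from~\cite{MU-19} and~\cite{EHMNSW-22} unanswered.

\begin{itemize}
 \item By Theorem~\ref{thm:separation}, the ratio $\pn_u(G)/\pn_\ell(G)$ never exceeds $4$.
  Lemma~\ref{lem:stars} uses only stars and ignores the freedom to choose the spine ordering.
  Can this freedom be used to lower the constant?

 \item Lemma~\ref{lem:count} is not constructive.
  Eppstein et al.~\cite{EHMNSW-22} ask for a constructive proof of Malitz's bound.
  Is there one for the first part of Theorem~\ref{thm:separation}, where large degrees are allowed?

 \item Does some planar graph have local page number $4$?
  For $k \geq 3$, does some graph of tree-width $k$ have local page number $k+1$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AA-89}
Algor, I., Alon, N.: The star arboricity of graphs. Discrete Math. \textbf{75}, 11--22 (1989)

\bibitem{BS-15}
Balogh, J., Salazar, G.: Book embeddings of regular graphs. SIAM J. Discrete Math. \textbf{29}(2), 811--822 (2015)

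\bibitem{BKKPRU-20}
Bekos, M.A., Kaufmann, M., Klute, F., Pupyrev, S., Raftopoulou, C., Ueckerdt, T.: Four pages are indeed necessary for planar graphs. J. Comput. Geom. \textbf{11}(1), 332--353 (2020)

\bibitem{BK-79}
Bernhart, F., Kainen, P.C.: The book thickness of a graph. J. Combin. Theory Ser.~B \textbf{27}(3), 320--331 (1979)

\bibitem{CLR-87}
Chung, F.R.K., Leighton, F.T., Rosenberg, A.L.: Embedding graphs in books: a layout problem with applications to VLSI design. SIAM J. Algebraic Discrete Methods \textbf{8}(1), 33--58 (1987)

\bibitem{EHMNSW-22}
Eppstein, D., Hickingbotham, R., Merker, L., Norin, S., Seweryn, M.T., Wood, D.R.: Three-dimensional graph products with unbounded stack-number. arXiv:2202.05327 (2022)

\bibitem{FMUV-21}
Felsner, S., Merker, L., Ueckerdt, T., Valtr, P.: Linear layouts of complete graphs. arXiv:2108.05112 (2021)

\bibitem{GH-01}
Ganley, J.L., Heath, L.S.: The pagenumber of $k$-trees is $O(k)$. Discrete Appl. Math. \textbf{109}(3), 215--221 (2001)

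\bibitem{GH-75}
Goldner, A., Harary, F.: Note on a smallest nonhamiltonian maximal planar graph. Bull. Malaysian Math. Soc. \textbf{6}(1), 41--42 (1975)

\bibitem{Jac-89}
Jacobson, G.: Space-efficient static trees and graphs. In: Proc. FOCS 1989, pp. 549--554 (1989)

\bibitem{Mal-94}
Malitz, S.M.: Graphs with $E$ edges have pagenumber $O(\sqrt{E})$. J. Algorithms \textbf{17}(1), 71--84 (1994)

\bibitem{MU-19}
Merker, L., Ueckerdt, T.: Local and union page numbers. In: Proc. Graph Drawing 2019. arXiv:1907.09994 (2019)

\bibitem{MR-01}
Munro, J.I., Raman, V.: Succinct representation of balanced parentheses and static trees. SIAM J. Comput. \textbf{31}(3), 762--776 (2001)

\bibitem{Nas-64}
Nash-Williams, C.St.J.A.: Decomposition of finite graphs into forests. J. London Math. Soc. \textbf{39}, 12 (1964)

\bibitem{Woo-08}
Wood, D.R.: Bounded-degree graphs have arbitrarily large queue-number. Discrete Math. Theor. Comput. Sci. \textbf{10}(1), 27--34 (2008)

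\bibitem{Yan-89}
Yannakakis, M.: Embedding planar graphs in four pages. J. Comput. System Sci. \textbf{38}(1), 36--67 (1989)

\bibitem{Yan-20}
Yannakakis, M.: Planar graphs that need four pages. arXiv:2005.14111 (2020)

\end{thebibliography}

\end{document}
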